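\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\px}{\partial_x}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wk}[1]{{:}\,#1\,{:}}
\title{A Short Proof of Well-posedness for the Non-integrable Periodic Fifth Order KdV}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We give a short proof that the periodic fifth order KdV with arbitrary real coefficients is locally well-posed in $H^s$ for every $s>1/2$. McConnell obtained this for $s>35/64$, and for $s>1/2$ assuming a conjectured $L^8$ Strichartz estimate. We replace repeated differentiation-by-parts with one explicit substitution, the Miura map applied to the antiderivative of the solution. Only bilinear and trilinear interactions then have to be analyzed. The only Strichartz estimate needed is in $L^4$, and we include its proof.
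\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the Cauchy problem
\begin{equation}\label{kdv}
\begin{cases}
u_t-\px^5u+\alpha\px(u^3)+\beta\px(u_x^2)+\gamma\px(uu_{xx})=0\\
u(0)=u_0\in H^s(\T),
\end{cases}
\end{equation}
where $u$ is real valued and $\alpha,\beta,\gamma$ are arbitrary real numbers. For the coefficients that make \eqref{kdv} integrable, well-posedness is known in $L^2(\T)$ \cite{KM} and in $H^{-1}(\R)$ \cite{BKV}. Without integrability, the problem on the line was solved for $s>5/2$ by Kwon \cite{Kwon}, and for $s\ge2$ by Guo, Kwak and Kwon \cite{GKK} and by Kenig and Pilod \cite{KP}.

On the torus, Tsugawa \cite{Ts} treated large $s$, and Kato and Tsugawa \cite{KT} proved unconditional well-posedness for $s\ge1$ by three normal form reductions. The closest work to ours is that of McConnell \cite{Mc}, who reached $s>35/64$. He also reached $s>(1+a)/2$, provided that the $L^8$ Strichartz estimate holds with a loss of $a+$ derivatives. His proof uses two differentiations-by-parts, a cancellation among quartic resonances, and discrete restriction estimates in $L^6$ and $L^{30}$. General coefficients require a further computation.

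The obstacle is the term $\gamma uu_{xxx}$. It can place three derivatives on a high frequency, and the space $X^{s,1/2}$ recovers only two.

As in \cite{Mc,KT}, we work in a moving frame. Write $[f]$ for the mean of $f$ over $\T$, set $\mu=[u_0]$ and $\nu=3\alpha+\gamma^2/5$, and define $\tilde u$ by
\begin{equation}\label{gauge}
u(t,x)=\mu+\tilde u\Big(t,\,x-\int_0^t\big(3\alpha\mu^2+\nu[\tilde u^2]\big)\,dt'\Big).
\end{equation}
Since $[\tilde u^2]=[(u-\mu)^2]$, this change of unknown is invertible and bi-continuous on $C([0,T];H^s)$. It turns \eqref{kdv} into
\begin{equation}\label{gauged}
L\tilde u=\NN_0(\tilde u):=-\px F(\tilde u)+\nu[\tilde u^2]\tilde u_x,\qquad \tilde u(0)=u_0-\mu,
\end{equation}
where
\[
L=\partial_t-\px^5+\gamma\mu\px^3,\qquad
F(u)=\alpha u^3+3\alpha\mu u^2+(\beta-\gamma)u_x^2+\tfrac\gamma2(u^2)_{xx}.
\]
Let $Y^s_T\subset C([0,T];H^s)$ be the low modulation Bourgain space of \cite{Mc}, recalled in Section \ref{sec:not}. We will see that for $\tilde u\in Y^s_T$ the term $\px(\tilde u_x^2)$ is a well-defined distribution, the limit of the same expression for the Fourier truncations of $\tilde u$. A \emph{solution} is a real $\tilde u\in Y^s_T$ that takes the initial value and satisfies \eqref{gauged} in the sense of distributions on $(0,T)\times\T$.

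\begin{theorem}\label{main}
Let $s>1/2$, $\alpha,\beta,\gamma\in\R$ and $r>0$. There is $T=T(r)>0$ such that, for every real $u_0$ with $\|u_0\|_{H^s}\le r$, problem \eqref{gauged} has exactly one solution $\tilde u\in Y^s_T$. It obeys
\[
\|\tilde u\|_{Y^s_T}\le C_s\|u_0\|_{H^s},
\]
and it is smooth if $u_0$ is. The map $u_0\mapsto\tilde u$ is Lipschitz into $Y^s_T$ on data with a given mean, and it is continuous into $C([0,T];H^s)$ on the whole ball.
\end{theorem}

Undoing \eqref{gauge} gives the following.

\begin{corollary}
For all $s>1/2$ and all real coefficients, \eqref{kdv} is locally well-posed in $H^s(\T)$ in the sense used in \cite{Mc}, that is, in the sense of \cite[Definition 3.4]{Tao} after gauge conjugation.
\end{corollary}

\begin{remark}
Taking $(\alpha,\beta,\gamma)=(0,0,2)$ and $\mu=0$ gives the setting of Theorems 1.1 and 1.2 of \cite{Mc}, with the same gauge and the same space, and with no $L^8$ hypothesis. There, rough solutions are defined through an auxiliary equation obtained by differentiating by parts. Here existence and uniqueness are proved for \eqref{gauged} itself. We do not address the results of \cite{Mc} on nonlinear smoothing or unconditional uniqueness.
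\end{remark}

The proof rests on one identity. If $U=\px^{-1}\tilde u$, then
\[
(\partial_t-\px^5)U^2=2U(\partial_t-\px^5)U-10\,\tilde u\tilde u_{xxx}-20\,\tilde u_x\tilde u_{xx}.
\]
Hence the equation for
\[
v=U_x-\tfrac{\gamma}{10}\big(U^2-[U^2]\big)
\]
has at most two derivatives on any factor, and $v$ can be estimated with modulation exponent $1/2$. We never expand $U$ in powers of $v$. Instead we keep it as a second unknown, in a Banach algebra. This is why no resonance of order four or higher needs to be examined.

Several ingredients are borrowed. The map $U\mapsto v$ is Miura's \cite{Mi}; see \cite{CKSTT} for its use at low regularity. It is ordinarily applied to a solution of a modified equation, and here we apply it to the antiderivative. The correction $U^2$ is the boundary term of the KdV normal form \cite{BIT}, and it is the leading part of the first boundary term in \cite{Mc}. We also take from \cite{BIT} the use of a high frequency cutoff to handle large data. Keeping a gauged unknown in a strong Bourgain space and the original one in a weaker space is familiar from the Benjamin--Ono equation \cite{Mo}. Reading off high modulation bounds from the equation follows \cite{MV}. Our multilinear estimates use the method of Bourgain \cite{Bo}.

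Section \ref{sec:not} introduces the spaces and proves the $L^4$ estimate, and Section \ref{sec:sym} bounds the symbols. Section \ref{sec:red} carries out the substitution. Solutions are constructed in Section \ref{sec:duh} and shown to be unique in Section \ref{sec:uni}. The appendix treats continuity with respect to the mean.

\section{Notation \& Background}\label{sec:not}
Throughout, $s>1/2$ and $0<T\le1$. The measure on $\T$ has mass one. We put $\PP f=f-[f]$, and $\px^{-1}$ is the multiplier $\mathbf 1_{n\ne0}/(in)$. The sharp projections to $|n|\le K$ and $|n|>K$ are $P_{\le K}$ and $P_{>K}$. Implicit constants may depend on $s,\alpha,\beta,\gamma$ and on an upper bound for $|\mu|$. We use freely that $H^s$ and $H^{s+1}$ are algebras, that $H^s\cdot H^{s-1}\subset H^{s-1}$, and that multiplication is continuous from $H^{s+1}\times H^{s-2}$ to distributions.

Let $W_t$ be the propagator of $L$, and set
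\[
p(n)=n^5+\gamma\mu n^3,\qquad \sigma=\tau-p(n),\qquad \Lambda=|\sigma|+\jb n^4 .
\]
Thus $L$ has symbol $i\sigma$. With $\widehat f(n,\tau)$ the space-time Fourier transform and $\|f\|_{X^{s,b}}=\|\jb n^s\jb\sigma^b\widehat f\|_{\ell^2_nL^2_\tau}$, define
\begin{align*}
\|f\|_{Y^s}&=\|f\|_{X^{s,1/4}}+\|\jb n^s\widehat f\|_{\ell^2_nL^1_\tau},\\
\|f\|_{Z^s}&=\|f\|_{X^{s,-1/2}}+\|\jb n^s\jb\sigma^{-1}\widehat f\|_{\ell^2_nL^1_\tau},\\
\|f\|_{\HH^s}&=\|\jb n^s\Lambda^{-1/2}\widehat f\|_{\ell^2_nL^2_\tau},\\
\|f\|_{V^{s,e}}&=\|f\|_{Y^s}+\|Lf\|_{\HH^{s-e}}\qquad(e=0,1),\\
\|f\|_{A}&=\|\jb n^{s-1}\Lambda^{1/2}\widehat f\|_{\ell^2_nL^2_\tau}+\|\jb n^{s+1}\widehat f\|_{\ell^2_nL^1_\tau}.
\end{align*}
The norm $V^{s,e}$ adds to $Y^s$ the control of $X^{s-e,1/2}$ on the region $\jb\sigma\gtrsim\jb n^4$. We will have $v\in V^{s,0}$, $\tilde u\in V^{s,1}$ and $U\in A$. A subscript $I$ denotes the space of restrictions to a time interval $I$, with the quotient norm, and a subscript $T$ means $I=[0,T]$.

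We have $Y^s\subset C_tH^s\cap L^2_tH^s$, $A\subset C_tH^{s+1}$, $X^{s,-9/20}\subset Z^s\subset\HH^s$ and $L^2_tH^{s-2}\subset\HH^s$. The inequalities $\jb n\jb\sigma^{1/4}\le\Lambda^{1/2}$ and $|\sigma|\Lambda^{-1/2}\le\Lambda^{1/2}\le|\sigma|\Lambda^{-1/2}+\jb n^2$ give
\begin{equation}\label{emb}
V^{s,0}\subset V^{s,1},\qquad A\subset V^{s,1},\qquad \px^{-1}V^{s,1}\subset A,\qquad \px^{-1}A\subset V^{s,0},
\end{equation}
with constants depending only on $s$. Also $P_{\le K}$ maps $V^{s,1}$ to $V^{s,0}$ with norm $O(K)$.

Fix $\eta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and let $\eta_T(t)=\eta(t/T)$.

\begin{lemma}[Linear Estimates]\label{lin}
With constants depending only on $s$,
\[
\|W_tg\|_{V^{s,0}_T}\lesssim\|g\|_{H^s},\qquad
\Big\|\int_0^tW_{t-t'}f(t')\,dt'\Big\|_{V^{s,0}_T}\lesssim\|f\|_{Z^s_T}.
\]
Multiplication by $\eta_T$ is bounded on $Y^s$, $V^{s,e}$ and $A$, uniformly in $T$.
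\end{lemma}
\begin{proof}
The first two bounds are standard, even with the larger norm $\|\cdot\|_{X^{s,1/2}}+\|\jb n^s\,\widehat\cdot\,\|_{\ell^2_nL^1_\tau}$ on the left; see \cite{GTV} or \cite[Section 7]{CKSTT}. Conjugating by $W_t$ shows that they do not depend on $p$.

Each of the weights $\omega=\jb\sigma^{1/4}$, $|\sigma|\Lambda^{-1/2}$, $\Lambda^{1/2}$ obeys $\omega(\sigma+\sigma')\le\omega(\sigma)+|\sigma'|^{1/4}+|\sigma'|^{1/2}$. By scaling, $\|\widehat{\eta_T}\|_{L^1}$ and $\|(|\tau|^{1/4}+|\tau|^{1/2})\widehat{\eta_T}\|_{L^2}$ are bounded. Young's inequality then gives $\|\omega(\widehat{\eta_T}*g)\|_{L^2}\lesssim\|\omega g\|_{L^2}+\|g\|_{L^1}$ and $\|\widehat{\eta_T}*g\|_{L^1}\lesssim\|g\|_{L^1}$, which proves the last claim.
\end{proof}

For $n=n_1+n_2+n_3$, write $n_{ij}=n_i+n_j$ and $Q=n^2+n_1^2+n_2^2+n_3^2$. The resonance function factors as
\begin{equation}\label{phi}
\Phi:=p(n)-p(n_1)-p(n_2)-p(n_3)=n_{12}n_{13}n_{23}\big(\tfrac52Q+3\gamma\mu\big),
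\end{equation}
and $n_3=0$ gives the bilinear case. Fix $N_0\ge1$ with $N_0^2\ge6|\gamma\mu|$. The last factor is at least $2Q$ as soon as some $|n_j|>N_0$.

The next lemma is a variant of Bourgain's $L^4$ estimate \cite{Bo} which applies to $Y^0$.

\begin{lemma}[Strichartz Estimates]\label{L4}
We have
\[
\|f\|_{L^4_{t,x}}\lesssim\|f\|_{X^{0,1/5}}^{1/2}\|\widehat f\|_{\ell^2_nL^1_\tau}^{1/2},
\qquad \|f\|_{L^4_{t,x}}\lesssim\|f\|_{X^{0,9/20}}.
\]
In particular $L^{4/3}_{t,x}\subset Z^0$. If $f$ vanishes for $|t|\ge2T$ and $\widehat g=|\widehat f|$, then $\|g\|_{L^4_{t,x}}\lesssim T^{1/20}\|f\|_{Y^0}$.
\end{lemma}
\begin{proof}
Split $\widehat f$ into four pieces, according to the regions below.

Suppose that $\widehat f$ is supported where $n>N_0$ and $|\sigma|\le n^3$. Expand $\int|f|^4$ in frequency, so that $n_1+n_2=n_3+n_4$ and $\tau_1+\tau_2=\tau_3+\tau_4$. By \eqref{phi} for the triple $(n_1,n_2,-n_3)$,
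\[
2(n_1+n_2)|n_1-n_3||n_2-n_3|\,Q\le\sum_{j=1}^4|\sigma_j|\le\sum_{j=1}^4n_j^3\le(n_1+n_2)\,Q .
\]
Only $n_3\in\{n_1,n_2\}$ can contribute, and so $\|f\|_{L^4_{t,x}}\lesssim\|f\|_{L^4_tL^2_x}$. The same bound holds for $n<-N_0$, $|\sigma|\le|n|^3$ by symmetry, and for $|n|\le N_0$ by Bernstein's inequality. For these three pieces both estimates follow, since $\|f\|_{L^4_tL^2_x}$ is controlled by $\|f\|_{L^2_{t,x}}^{1/2}\|f\|_{L^\infty_tL^2_x}^{1/2}$ and by $\|f\|_{X^{0,1/4}}$.

On the last piece $\jb\sigma^{-1/5}\lesssim\jb n^{-3/5}$, which is square summable. Summing the Fourier series absolutely gives $\|f\|_{L^2_tL^\infty_x}\lesssim\|f\|_{X^{0,1/5}}$. In the same way, using $H^{1/4}_t\subset L^4_t$, we get $\|f\|_{L^4_tL^\infty_x}\lesssim\|f\|_{X^{0,9/20}}$. It remains to note that $\|f\|_{L^4_{t,x}}^2\le\|f\|_{L^2_tL^\infty_x}\|f\|_{L^\infty_tL^2_x}$.

The embedding follows by duality. The final claim follows from the first estimate and $\|f\|_{X^{0,1/5}}\le\|f\|_{L^2_{t,x}}^{1/5}\|f\|_{X^{0,1/4}}^{4/5}\lesssim T^{1/10}\|f\|_{Y^0}$.
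\end{proof}

\begin{lemma}[Products]\label{alg}
$\|fg\|_A\lesssim\|f\|_A\|g\|_A$. Consequently the same holds in every $A_I$.
\end{lemma}
\begin{proof}
By symmetry let $n=n_1+n_2$ with $|n_1|\ge|n_2|$. The $\ell^2_nL^1_\tau$ part is Young's inequality. By \eqref{phi}, $\Lambda\lesssim\jb{n_2}\Lambda_1+\Lambda_2$. Also $\jb n^{s-1}\lesssim\jb{n_1}^{s-1}\jb{n_2}^{1/2}$, because $s>1/2$. Therefore
\[
\jb n^{s-1}\Lambda^{1/2}\lesssim\jb{n_1}^{s-1}\Lambda_1^{1/2}\cdot\jb{n_2}+\jb{n_1}^{s+1}\cdot\jb{n_2}^{-3/2}\Lambda_2^{1/2}.
\]
Use $\ell^2L^2*\ell^1L^1\subset\ell^2L^2$ for the first term and $\ell^2L^1*\ell^1L^2\subset\ell^2L^2$ for the second. Both $\ell^1$ norms are bounded by $\|g\|_A$, by Cauchy--Schwarz in $n_2$.
\end{proof}

\section{Symbol Analysis}\label{sec:sym}
In this section $d\in\{2,3\}$, and the integers $n_1,\dots,n_d$ and $n=n_1+\dots+n_d$ are all non-zero. Let $N=n_1^*\ge\dots\ge n_d^*$ be the numbers $|n_j|$ in decreasing order. Put
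\[
w=\frac{|n|^s}{|n_1\cdots n_d|^s},\qquad
\rho=\begin{cases}1&d=2\\(n_3^*)^{-s}&d=3,\end{cases}\qquad
\delta=\min\Big(\frac18,\frac{2s-1}4\Big).
\]
Given a symbol $m$ and $e\in\{0,1\}^d$, we consider three conditions on a frequency tuple:
\begin{gather}
d=3\quad\text{and}\quad w|m|\lesssim1,\tag{S}\label{S}\\
\jb\Phi\gtrsim N^4\quad\text{and}\quad w|m|\max_j|n_j|^{e_j}\lesssim\rho\,\jb\Phi^{1/2-\delta}|n|^{4\delta},\tag{M}\label{M}\\
w|m|\lesssim\rho\,\jb\Phi^{1/4}|n|^{5/4}.\tag{M$'$}\label{Mp}
\end{gather}
The first is suited to the Strichartz estimate and the second to a gain from modulation. The third will give a meaning to the nonlinearity on $Y^s$.

\begin{proposition}\label{sym2}
Let $d=2$ and $e=(0,0)$. The symbols $n_1n_2^2$ and $nn_1n_2$ satisfy \eqref{M}, and the second also satisfies \eqref{Mp}.
\end{proposition}
\begin{proof}
We have $|nn_1n_2|\gtrsim N^2$, and $\jb\Phi\sim|nn_1n_2|N^2$ by \eqref{phi}. Let $\lambda=|n|/|n_1n_2|\le2$, so that $w=\lambda^s$ and $\lambda^2=n^4/(nn_1n_2)^2\lesssim n^4/\jb\Phi$. For both symbols,
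\[
w|m|\lesssim N|n_1n_2|\lambda^{1/2+2\delta}\sim\jb\Phi^{1/2}\lambda^{2\delta}\lesssim\jb\Phi^{1/2-\delta}|n|^{4\delta}.
\]
For the second, $w|m|\lesssim|nn_1n_2|\lambda^{1/2}=|n|^{3/2}|n_1n_2|^{1/2}\lesssim\jb\Phi^{1/4}|n|^{5/4}$.
\end{proof}

\begin{proposition}\label{sym3}
Let $d=3$ and
\[
m_1=\frac{n_2n_3}{n_1},\qquad m_2=\frac{n\,n_3\,n_{12}}{n_1n_2},\qquad m_3=n_3,
\]
with $e=(1,0,0)$ for $m_1$ and $e=(1,1,0)$ for $m_2$ and $m_3$.
\begin{itemize}
\item[I)] If $n_3^*\ge N/2$, all three symbols satisfy \eqref{S}.
\item[II)] If $n_3^*<N/2$, at most one of the $n_{ij}$ vanishes. If none does, all three symbols satisfy \eqref{M}, and $m_1$ also satisfies \eqref{Mp}.
\end{itemize}
\end{proposition}
\begin{proof}
In case I we have $|m_i|\lesssim N$ and $w\lesssim N^{-2s}$.

In case II, label the indices $a,b,c$ so that $|n_a|=N$ and $|n_c|<N/2$. Then $|n_{ac}|\ge N/2$ and $|n_{ab}|+|n_{bc}|\ge|n_a-n_c|\ge N/2$. So two of the $|n_{ij}|$ are comparable to $N$. Let $k=\min|n_{ij}|$ and assume $k\ge1$. Then $\jb\Phi\sim N^4k$ and $k\le2n_2^*$. We claim that
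\begin{equation}\label{key}
|m_i|\max_j|n_j|^{e_j}\lesssim N^2k .
\end{equation}
For $m_1$ and $m_3$ the left side is at most $N^2$. For $m_2$ we may assume $|n_2|\le|n_1|$, and the left side is $|n\,n_3\,n_{12}|/|n_2|$. Now
\[
|n|=|n_{13}+n_2|\le2|n_{13}n_2|,\qquad|n_3|=|n_{23}-n_2|\le2|n_{23}n_2|,\qquad|n_{12}|\le|n_{12}n_2|.
\]
Hence one of the three factors in the numerator is at most $2k|n_2|$, and \eqref{key} follows.

Since $w=\rho\,(|n|/N)^s(n_2^*)^{-s}$, the bound \eqref{key} gives
\[
w|m_i|\max_j|n_j|^{e_j}\lesssim\rho N^2k^{1-s}(|n|/N)^s\lesssim\rho N^2k^{1/2-\delta}(|n|/N)^{4\delta},
\]
which is \eqref{M}. Finally $|m_1|\le Nn_2^*$, so $w|m_1|\lesssim\rho N(n_2^*)^{1/2}(|n|/N)^{1/2}\le\rho N|n|^{1/2}$. This implies \eqref{Mp}.
\end{proof}

\section{Reductions}\label{sec:red}
From now on we drop the tilde. Thus $u$ has mean zero, and we set
\[
U=\px^{-1}u,\qquad\kappa=\gamma/10,\qquad v=u-\kappa\PP(U^2).
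\]
In this section $u$ is any function that is smooth in $x$ and $C^1$ in $t$, and $E=Lu-\NN_0(u)$ is its error in \eqref{gauged}.

\subsection{The Miura Substitution}
For $f,g,h$ of mean zero, write
\[
\wk{fgh}=fgh-[fg]h-[fh]g-[gh]f .
\]
This trilinear operator has symbol $\theta=1-\mathbf 1_{n_{12}=0}-\mathbf 1_{n_{13}=0}-\mathbf 1_{n_{23}=0}$, which vanishes when exactly one $n_{ij}$ does. A \emph{remainder} is a linear combination of terms $q_1[q_2]$, where $q_1,q_2$ are monomials in $U$ and $u$ and $q_1$ is not constant. Remainders contain no derivatives.

\begin{lemma}\label{miura}
We have $Lv=\NN+E-2\kappa\PP(U\px^{-1}E)$, where
\begin{equation}\label{N}
\NN=\PP\Big\{v_xh_{xx}+2\kappa(\beta-\gamma)\big(\wk{Uv_xv_x}-2\px\wk{Uuv_x}\big)-\nu\,\wk{uuv_x}+\mathcal R\Big\},
\end{equation}
$\mathcal R$ is a remainder, and
\begin{equation}\label{h}
h=(\gamma-2\beta)v+\px^{-1}\big(\tfrac43\kappa^2\gamma\,U^3-6\mu(\alpha+\kappa\gamma)U\big).
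\end{equation}
\end{lemma}
\begin{proof}
The Leibniz rule gives
\begin{equation}\label{leib}
L(U^2)=2U\,LU-\px\big(5(u^2)_{xx}-5u_x^2-3\gamma\mu u^2\big),
\end{equation}
and $LU=-\PP F+\nu[u^2]u+\px^{-1}E$. Since $5\kappa=\gamma/2$, the terms $\px^3(u^2)$ cancel in $Lu-\kappa\PP L(U^2)$. Using $U(u^2)_{xx}=2\px(Uuu_x)-2u^2u_x$ and $\nu=3\alpha+2\kappa\gamma$, we obtain the stated equation with
\begin{multline}\label{N1}
\NN=\PP\Big\{(\tfrac\gamma2-\beta)\px(u_x^2)+2\kappa(\beta-\gamma)U\PP(u_x^2)+2\kappa\gamma\px(Uuu_x)\\
-\nu u^2u_x+\nu[u^2]v_x-6\mu(\alpha+\kappa\gamma)uu_x+2\kappa\alpha U\PP(u^3+3\mu u^2)\Big\}.
\end{multline}

Now substitute $u_x=v_x+2\kappa Uu$, and write $\equiv$ for equality modulo remainders. The means
\[
[Uv_x]=-[u^2],\qquad[uv_x]=-2\kappa[Uu^2],\qquad[Uuv_x]=-\tfrac12[u^3]-2\kappa[U^2u^2]
\]
contain no derivatives. Hence $u^2u_x\equiv u^2v_x$, $uu_x\equiv uv_x$, and
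\begin{align*}
\px(u_x^2)&\equiv2v_xv_{xx}+4\kappa\px(Uuv_x)+8\kappa^2U^2uv_x,\\
U\PP(u_x^2)&\equiv U\PP(v_x^2)+4\kappa U^2uv_x,\\
\px(Uuu_x)&\equiv\px(Uuv_x)+4\kappa U^2uv_x .
\end{align*}
Collecting terms, the expression in braces in \eqref{N1} is
\[
\equiv v_xh_{xx}+2\kappa(\beta-\gamma)\big(U\PP(v_x^2)-2\px(Uuv_x)\big)-\nu\PP(u^2)v_x .
\]
Finally, since $[Uu]=0$,
\begin{gather*}
U\PP(v_x^2)=\wk{Uv_xv_x}+2[Uv_x]v_x,\qquad
\px(Uuv_x)\equiv\px\wk{Uuv_x}+[Uv_x]v_x,\\
\PP(u^2)v_x\equiv\wk{uuv_x}.
\end{gather*}
The terms $[Uv_x]v_x$ cancel, and \eqref{N} follows.
\end{proof}

\subsection{The Fixed Point Problem}
To invert the substitution for large data, we apply it only above a frequency $K\ge1$. Let $z=P_{>K}v+P_{\le K}u$, so that
\begin{equation}\label{uv}
u=z+\kappa P_{>K}(U^2),\qquad v=z-\kappa P_{\le K}\PP(U^2).
\end{equation}
By Lemma \ref{miura},
\begin{equation}\label{z}
Lz=\MM+E-2\kappa P_{>K}(U\px^{-1}E),\qquad\MM=P_{>K}\NN+P_{\le K}\NN_0 .
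\end{equation}
In the low frequency part we write $\NN_0=2(\gamma-\beta)\PP(v_xv_{xx})+\NN_1$, where
\[
\NN_1=\px\big(2\kappa(\gamma-\beta)Uu(u_x+v_x)-\alpha u^3-3\alpha\mu u^2-\tfrac\gamma2(u^2)_{xx}\big)+\nu[u^2]u_x .
\]

We now regard $z$, of mean zero, and $U$ as independent unknowns. We define $u,v,h$ by \eqref{uv} and \eqref{h}, and $\MM(z,U)$ by the formulas above, reading $U$ as $\px^{-1}u$ inside the products $\wk{\cdots}$. The system to be solved is
\begin{equation}\label{sys}
z=W_tz_0+\int_0^tW_{t-t'}\MM(z,U)\,dt',\qquad U=\px^{-1}\big(z+\kappa P_{>K}(U^2)\big).
\end{equation}
Its second equation restores the relation $U=\px^{-1}u$.

\section{Duhamel Estimates \& Existence}\label{sec:duh}
For a symbol $m$ as in Section \ref{sec:sym}, let $\mathcal T_m(f_1,\dots,f_d)$ have Fourier transform
\[
\mathbf 1_{n\ne0}\sum_{\substack{n_1+\dots+n_d=n\\ n_j\ne0}}\ \int_{\tau_1+\dots+\tau_d=\tau}m\prod_{j=1}^d\widehat{f_j}(n_j,\tau_j).
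\]

\begin{proposition}\label{multi}
Suppose that every frequency tuple with $m\ne0$ satisfies \eqref{S} or \eqref{M}.
\begin{itemize}
\item[(a)] If the $f_j$ vanish for $|t|\ge2T$, then $\|\mathcal T_m(f_1,\dots,f_d)\|_{Z^s}\lesssim T^{1/20}\prod_j\|f_j\|_{V^{s,e_j}}$.
\item[(b)] If every such tuple satisfies \eqref{S}, or both \eqref{M} and \eqref{Mp}, then for arbitrary $f_j$ we have $\|\mathcal T_m(f_1,\dots,f_d)\|_{\HH^s}\lesssim\prod_j\|f_j\|_{Y^s}$.
\end{itemize}
Both bounds remain true with absolute values inside the sum and the integral.
\end{proposition}
\begin{proof}
Let $\widehat{g_j}=|n|^s|\widehat{f_j}|$. We must estimate the operator with symbol $w|m|$, applied to the $g_j$, in $Z^0$ or $\HH^0$. The norms of $g_j$ in $L^\infty_tL^2_x$ and $L^4_{t,x}$ are $O(\|f_j\|_{Y^s})$, and in (a) the $L^4$ norm gains $T^{1/20}$ by Lemma \ref{L4}. Every bound for (a) below uses at least one $L^4$ norm.

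The tuples satisfying \eqref{S} contribute at most $\|g_1g_2g_3\|_{L^{4/3}_{t,x}}$, and H\"older's inequality applies.

Consider the other tuples. If $d=3$, we may split the sum and relabel so that $|n_3|=n_3^*$. The factor $\rho$ then applies to $g_3$ the operator $|\px|^{-s}$, which maps $L^2_x$ to $L^\infty_x$. If $d=2$, the third factor below is omitted. Since $\sigma=\sum_j\sigma_j-\Phi$, one of two cases occurs.

\textbf{Case I, $\jb\sigma\gtrsim\jb\Phi$:} By \eqref{M}, the Fourier transform of the output is at most a constant times
\[
\mathbf 1_{\jb\sigma\gtrsim n^4}\,\jb\sigma^{1/2-\delta}|n|^{4\delta}\,\widehat G,\qquad G=g_1\,g_2\,|\px|^{-s}g_3 .
\]
Its $Z^0$ norm is $O(\|G\|_{L^2_{t,x}})$. This is immediate for the $X^{0,-1/2}$ part. For the other part, use Cauchy--Schwarz and $\int_{\jb\sigma\gtrsim n^4}\jb\sigma^{-1-2\delta}|n|^{8\delta}\,d\sigma\lesssim1$. We bound $G$ by $L^4\cdot L^4\cdot L^\infty$, which settles this case for both (a) and (b).

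\textbf{Case II, $\jb{\sigma_j}\gtrsim\jb\Phi$ for some $j$:} For (a), condition \eqref{M} gives $\jb{\sigma_j}\gtrsim n_j^4$ and $w|m|\lesssim\rho\,|n_j|^{-e_j}\jb{\sigma_j}^{1/2}$. Absorbing the weight $|n_j|^{-e_j}\jb{\sigma_j}^{1/2}\mathbf 1_{\jb{\sigma_j}\gtrsim n_j^4}$ into $g_j$ produces a function whose $L^2_{t,x}$ norm is $O(\|f_j\|_{V^{s,e_j}})$. The resulting product lies in $L^{4/3}_{t,x}\subset Z^0$. For $j=1$ (and likewise $j=2$) and for $j=3$ we use, respectively,
\[
L^2_{t,x}\cdot L^4_{t,x}\cdot L^\infty_{t,x},\qquad L^4_{t,x}\cdot L^\infty_tL^2_x\cdot L^2_tL^\infty_x .
\]
For (b), condition \eqref{Mp} gives $w|m|\lesssim\rho\,|n|^{5/4}\jb{\sigma_j}^{1/4}$. Absorbing $\jb{\sigma_j}^{1/4}$ into $g_j$ produces a function whose $L^2_{t,x}$ norm is $O(\|f_j\|_{Y^s})$. Replacing $L^4_{t,x}$ by $L^\infty_tL^2_x$ in the last display puts the product in $L^2_tL^1_x\subset L^2_tH^{-3/4}$. After multiplication by $|n|^{5/4}$ it lies in $L^2_tH^{-2}\subset\HH^0$.
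\end{proof}

By dominated convergence, $\mathcal T_m(f_1,\dots,f_d)$ is the limit of $\mathcal T_m(P_{\le R}f_1,\dots,P_{\le R}f_d)$ as $R\to\infty$. It is therefore local in time, and it agrees with the classical product when that is defined.

\begin{corollary}\label{weak}
The maps $f\mapsto\px(f_x^2)$ and $(u,f)\mapsto\PP\,\wk{(\px^{-1}u)f_xf_x}$ are continuous from mean-zero functions in $Y^s$ to $\HH^s$. The map $\NN_0$ is continuous from $Y^s$ to $\HH^{s-1}$.
\end{corollary}
\begin{proof}
Up to constants the symbols are $nn_1n_2$ and $\theta m_1$, so Propositions \ref{sym2}, \ref{sym3} and \ref{multi}(b) apply. The other terms of $\NN_0$ lie in $L^2_tH^{s-3}\subset\HH^{s-1}$.
\end{proof}

\begin{lemma}[The Nonlinearity]\label{nonlin}
The map $\MM:V^{s,0}_T\times A_T\to Z^s_T$ is a polynomial with no constant term. The multilinear maps that make it up have norm $O_K(T^{1/20})$.
\end{lemma}
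\begin{proof}
By Lemma \ref{alg} and \eqref{emb}, the functions $u\in V^{s,1}_T$ and $v,h\in V^{s,0}_T$ are polynomials in $(z,U)$, with bounds depending on $K$ but not on $T$. We extend them with comparable norms and multiply by $\eta_T$, using Lemma \ref{lin}.

Up to constants, $\PP(v_xh_{xx})$ and $\PP(v_xv_{xx})$ have symbol $n_1n_2^2$. The three cubic terms in \eqref{N} are
\[
\mathcal T_{\theta m_1}(u,v,v),\qquad\mathcal T_{\theta m_2}(u,u,v),\qquad\mathcal T_{\theta m_3}(u,u,v),
\]
where the second has been symmetrized in $n_1,n_2$. All of these are covered by Propositions \ref{sym2}, \ref{sym3} and \ref{multi}(a). The terms $\mathcal R$ and $P_{\le K}\NN_1$ are bounded in $C_tH^s$, so their norms in $L^2_tH^s\subset Z^s$ gain a factor $T^{1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}: Existence}\label{sec:ex}
Let $\phi=u_0-\mu$. We use only that $|\mu|\le r$ and $\|\phi\|_{H^s}\le r$. Set $U_0=\px^{-1}\phi$ and $z_0=\phi-\kappa P_{>K}(U_0^2)$. If $K$ is large in terms of $r$, then $\|z_0\|_{H^s}\le2\|\phi\|_{H^s}$.

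\textbf{The contraction.} Let $C=C_s\ge1$ bound the constants in Lemma \ref{lin} and the norm of $\px^{-1}:V^{s,0}\to A$. On real pairs $(z,U)$ with $z$ of mean zero, use the norm $\|z\|_{V^{s,0}_T}+(4C)^{-1}\|U\|_{A_T}$. The right side of \eqref{sys} is the sum of three parts:
\begin{itemize}
\item the constant $(W_tz_0,0)$, of norm at most $2C\|\phi\|_{H^s}$;
\item the linear map $(z,U)\mapsto(0,\px^{-1}z)$, of norm at most $1/4$;
\item a polynomial vanishing at the origin, whose Lipschitz constant on the ball of radius $5Cr$ is $O_r(K^{-1})+O_{r,K}(T^{1/20})$, by Lemmas \ref{lin}, \ref{alg} and \ref{nonlin}.
\end{itemize}
Choose $K$ large and then $T$ small, in terms of $r$, so that this last constant is at most $1/4$. We obtain a fixed point of norm at most $4C\|\phi\|_{H^s}$. By the implicit function theorem it is a smooth function of $\phi$, with derivatives of each order bounded in terms of $r$. In particular $u=U_x\in Y^s_T$ is Lipschitz in $\phi$.

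Both $U(0)$ and $U_0$ are fixed points of $G\mapsto\px^{-1}(z_0+\kappa P_{>K}(G^2))$. For large $K$ this is a contraction on a ball of $H^{s+1}$ containing both, so $u(0)=\phi$.

\textbf{The bound.} If $G\in A$ vanishes for $|t|\ge2T$, then
\[
\|G\|_{X^{s,1/4}}^2\le\|G\|_{L^2_tH^{s+1}}\|G\|_A\lesssim T^{1/2}\|G\|_A^2 .
\]
Hence $\|P_{>K}(U^2)\|_{Y^s_T}\lesssim(K^{-1}+T^{1/4})\|U\|_{A_T}^2$. For $K$ large and $T$ small, \eqref{uv} gives $\|u\|_{Y^s_T}\le(4C+1)\|\phi\|_{H^s}$.

\textbf{The equation.} Suppose first that $\phi$ is smooth. Then $y\mapsto\phi(\cdot+y)$ is a smooth curve in $H^s$, and \eqref{sys} commutes with translations. So all $x$-derivatives of $(z,U)$ lie in $V^{s,0}_T\times A_T$, with bounds depending only on $r$, $\phi$ and the order. The first equation of \eqref{sys} now gives $z\in C^1_tH^s$. The second gives $U\in C^1_tH^{s+1}$, by the implicit function theorem in $H^{s+1}$. Comparing $Lz=\MM$ with \eqref{z}, we find
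\[
E=2\kappa P_{>K}(U\px^{-1}E),\qquad\text{so}\qquad\|E(t)\|_{H^s}\lesssim rK^{-1}\|E(t)\|_{H^s}.
\]
Thus $E=0$ for large $K$, and $u$ is a smooth solution of \eqref{gauged}.

For general $\phi$, the solutions with data $P_{\le R}\phi$ converge to $u$ in $Y^s_T$. By Corollary \ref{weak}, $u$ is a solution. \qed

\section{Uniqueness}\label{sec:uni}
Call a solution \emph{regular} on a compact interval $I$ if $U\in A_I$ and $v\in V^{s,0}_I$. The solutions just constructed are regular on $[0,T]$. To obtain uniqueness in all of $Y^s_T$, we show that the equation forces regularity.

\begin{lemma}\label{reg}
Every solution $u\in Y^s_T$ is regular on each compact subinterval of $(0,T)$. On $(0,T)$ it satisfies $Lz=\MM(z,U)$, for every $K$.
\end{lemma}
\begin{proof}
The mean of $u$ is conserved, so we may extend $u$ to a mean-zero element of $Y^s$. Say that $f$ lies \emph{locally} in a space if $\chi f$ lies in it for all $\chi\in C_c^\infty(0,T)$. Multiplication by $\chi$ preserves each of our spaces, and $L(\chi f)=\chi Lf+\chi'f$. By Corollary \ref{weak}, $Lu$ is locally in $\HH^{s-1}$, so $u$ is locally in $V^{s,1}$. By \eqref{emb} and Lemma \ref{alg}, $U$ and $U^2$ are locally in $A$, and $v$ is locally in $Y^s$.

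Next we justify \eqref{leib}, with $\PP$ applied to both sides. Let $J_\varepsilon$ be a standard mollifier in $(t,x)$. Apply \eqref{leib} to $J_\varepsilon U$, noting that $LJ_\varepsilon U=J_\varepsilon\px^{-1}\NN_0$ on compact subintervals for small $\varepsilon$. Since $J_\varepsilon u\to u$ in $Y^s$, Corollary \ref{weak} and the Sobolev product rules let us pass to the limit in every term except $\PP\big(J_\varepsilon U\cdot J_\varepsilon\PP(u_x^2)\big)$. For that term, write
\[
\PP\big(U\PP(u_x^2)\big)=\PP\,\wk{Uu_xu_x}+2[Uu_x]u_x .
\]
The Fourier integrals on the right converge absolutely when paired with a test function, the first by Proposition \ref{multi}(b) and the second by Cauchy--Schwarz. The mollifiers insert a bounded factor tending to $1$, so dominated convergence applies.

It follows that $Lv=\NN$ on $(0,T)$, with $\NN$ given by \eqref{N1}. The first two terms of \eqref{N1} are in $\HH^s$ by Corollary \ref{weak} and the last display. The others are in $L^2_tH^{s-2}\subset\HH^s$. Hence $v$ is locally in $V^{s,0}$, and $u$ is regular.

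It remains to check that \eqref{N1} agrees with \eqref{N}, and that $\NN_0=2(\gamma-\beta)\PP(v_xv_{xx})+\NN_1$. These identities involve no time derivative, so they hold with $P_{\le R}u$ in place of $u$. As $R\to\infty$, the corresponding functions $u$ and $v$ converge locally in $Y^s$. Every term passes to the limit, by Corollary \ref{weak} or by $H^s\cdot H^{s-1}\subset H^{s-1}$.
\end{proof}

\begin{lemma}\label{regu}
Two solutions that are regular on $I$ and agree at its left endpoint agree on $I$.
\end{lemma}
\begin{proof}
Denote them by $u$ and $u'$. Choose $K$ large in terms of $\|U\|_{A_I}$ and $\|U'\|_{A_I}$. By \eqref{uv}, $z,z'\in V^{s,0}_I$. On every subinterval $I'$, the second equation of \eqref{sys} and Lemma \ref{alg} give $\|U-U'\|_{A_{I'}}\lesssim\|z-z'\|_{V^{s,0}_{I'}}$.

Suppose that $|I'|\le1$ and that the solutions agree at the left endpoint of $I'$. By Lemma \ref{reg} and continuity in time, both satisfy the first equation of \eqref{sys}, started from that point. Lemmas \ref{lin} and \ref{nonlin} give
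\[
\|z-z'\|_{V^{s,0}_{I'}}\le C'|I'|^{1/20}\|z-z'\|_{V^{s,0}_{I'}},
\]
with $C'$ independent of $I'$. So $u=u'$ on $I'$ if $I'$ is short, and finitely many such steps cover $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: Uniqueness]
Let $u,u'\in Y^s_T$ be solutions with the same data. Let $S_t$, $0\le t\le T'$, be the flow of Section \ref{sec:ex} on a ball that contains every $u(t)$ and $u'(t)$. By Lemmas \ref{reg} and \ref{regu}, $u(t_0+t)=S_tu(t_0)$ whenever $t_0>0$, $0\le t\le T'$ and $t_0+t<T$. Letting $t_0\to0$ gives $u(t)=S_tu(0)$ for small $t$, and the same is true of $u'$. Thus $u=u'$ near $t=0$. The two lemmas extend the equality to $[0,T)$, and continuity extends it to $[0,T]$.
\end{proof}

\section{Appendix: Dependence on the Mean}
We prove the last assertion of Theorem \ref{main}. Write $S^\mu\phi$ for the solution of \eqref{gauged} with parameter $\mu$ and initial value $\phi$. By Section \ref{sec:ex}, $S^\mu$ is Lipschitz from the ball $\|\phi\|_{H^s}\le r$ into $C([0,T];H^s)$, uniformly for $|\mu|\le r$. It therefore suffices to show that $S^{\mu_j}\phi\to S^\mu\phi$ when $\phi$ is smooth and $\mu_j\to\mu$.

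Again by Section \ref{sec:ex}, the functions $S^{\mu_j}\phi$ are bounded in $C([0,T];H^k)$ for every $k$. By the equation, so are their time derivatives. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence that converges in all of these spaces. The limit is a smooth solution of \eqref{gauged} with parameter $\mu$. It lies in $Y^s_T$, so it equals $S^\mu\phi$ by uniqueness. This completes the proof of Theorem \ref{main}. \qed

\end{document}
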